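\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,array}
\usepackage[hidelinks,unicode]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Id}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Nil}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}

\title{Rank-one lines and $L^p$-isometries of idempotents\\[4pt]
\large A short proof for all ranks and all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
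\begin{document}
\maketitle

\begin{abstract}
Qian, Ren and Wu recently determined the surjective $L^p$-isometries of the idempotents of fixed finite rank for $1\leq p\leq\infty$. On a separable space they also treated the idempotents of infinite rank and corank for $p=\infty$, and $L^p$-perturbation classes for $p<\infty$. We derive all these classifications from one theorem with a short proof. An isometry is shown to preserve affine lines with rank-one direction: for $p>1$ by Figiel's linearization argument and a trace computation, and for $p=1$ by counting the nonsmooth points of distance functions. Wigner's theorem then identifies the map. No ultrapowers, Fredholm indices or higher-rank Grassmann isometry theorems are needed, and the proof works in every complex Hilbert space of dimension at least three.
\end{abstract}

\tableofcontents

\section{Introduction and a common setting}\label{sec:intro}
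Let $H$ be a complex Hilbert space with $\dim H\geq3$, and let $\Id(H)$ be the set of idempotents in $\B(H)$. An idempotent other than $0$ and $I$ can be moved along an affine line without leaving $\Id(H)$, for instance by fixing its range and tilting its kernel. The orthogonal projections form a bounded set and contain no such lines. We use these lines to classify isometries of sets of idempotents directly, without locating the projections among them.

For projections, the subject begins with Wigner's theorem \cite{Wigner,Bargmann}, which settles rank one. Operator-norm isometries in higher rank were described by Botelho, Jamison and Moln\'ar \cite{BJM} and by Geh\'er and \v Semrl \cite{GS1,GS2}. The case of finite $p$ is due to Qian, Shen, Shi, Wu and Yuan \cite{QSSWY}, and Plevnik and Rani \cite{PR} have dispensed with surjectivity in finite rank.

For idempotents, Qian, Xiang, Wu and Yi handled rank one when $1<p<\infty$. For the operator norm, Qian, Shi, Wu, Xiang and Yuan handled rank one and the set of all nontrivial idempotents on a separable space, and asked about higher fixed rank; see \cite[Section~1]{QRW} for an account of both papers. Qian, Ren and Wu \cite{QRW} answered that question for every $p$ and went on to infinite rank. Their proof depends on the domain and the exponent. For fixed rank and $p\neq2$, they recognize the projections in ultrapowers of tangent spaces, apply a Grassmann theorem, and then extend the resulting formula to all idempotents. The exponent $p=2$ needs a preserver theorem for nilpotents, and perturbation classes need a separate development based on the Fredholm index.

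The classifications are theirs. Our contribution is a shorter proof in which the domain plays no special role, and in which the only case distinction on the exponent is between $p>1$ and $p=1$.

\subsection{Admissible sets of idempotents}
For $1\leq p<\infty$, let $L^p$ be the Schatten class with norm $\|A\|_p=(\tr|A|^p)^{1/p}$, and let $L^\infty$ be $\B(H)$ with the operator norm. Call a nonempty set $\A\subset\Id(H)\setminus\{0,I\}$ \emph{$p$-admissible} if
\begin{enumerate}
\item[(A1)] $E-F\in L^p$ for all $E,F\in\A$;
\item[(A2)] $SES^{-1}\in\A$ whenever $E\in\A$ and $S$ is invertible with $S-I\in L^p$.
\end{enumerate}
We give $\A$ the metric $d_p(E,F)=\|E-F\|_p$. When $\dim H=\infty$, the three domains of \cite{QRW} are admissible:
\begin{itemize}
\item the set $\Id_k(H)$ of idempotents of rank $k$, for $1\leq k<\infty$ and every $p$;
\item the set $\Id_{\infty,\infty}(H)$ of idempotents of infinite rank and corank, for $p=\infty$;
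\item the perturbation class $\mathcal C_p(E_0)=\{E\in\Id(H):E-E_0\in L^p\}$, for $E_0\in\Id_{\infty,\infty}(H)$ and $p<\infty$.
\end{itemize}
Indeed, similar idempotents have equal rank and corank, $SES^{-1}-E=[S-I,E]S^{-1}$ lies in $L^p$, and neither $E_0$ nor $I-E_0$ is compact.

\subsection{The classification and the plan of its proof}
As in \cite{QRW}, a \emph{standard transformation} is one of the maps
\begin{equation}\label{eq:standard}
E\mapsto UEU^*,\qquad E\mapsto UE^*U^*,\qquad E\mapsto U(I-E)U^*,\qquad E\mapsto U(I-E^*)U^*,
\end{equation}
with $U$ unitary or antiunitary. These maps form a group, and each carries a $p$-admissible set isometrically onto a $p$-admissible set.

\begin{theorem}[Classification on admissible sets]\label{thm:main}
Let $1\leq p\leq\infty$, and let $\A,\A'$ be $p$-admissible. Every surjective isometry $\varphi:(\A,d_p)\to(\A',d_p)$ is the restriction of a standard transformation.
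\end{theorem}

After two preliminary lemmas in Section~\ref{sec:tools}, we show that $\varphi$ preserves lines with rank-one direction, in Section~\ref{sec:smooth} for $p>1$ and in Section~\ref{sec:trace} for $p=1$. Section~\ref{sec:classification} deduces the theorem, and Section~\ref{sec:comparison} reads off the classifications of \cite{QRW}.

Besides elementary functional analysis and basic facts on Schatten classes \cite{Simon}, we quote two classical results.
\begin{itemize}
\item \emph{Wigner's theorem} \cite{Wigner,Bargmann}. A bijection of the set of one-dimensional subspaces of $H$ that preserves $|\langle x,z\rangle|$, for spanning unit vectors $x,z$, is induced by a unitary or antiunitary operator.
\item \emph{Gelfand's theorem} (see \cite[Chapter~5]{BL}), needed only for $p=1$. A Lipschitz curve in a separable dual Banach space is differentiable almost everywhere and is the integral of its derivative.
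\end{itemize}

Several ideas are borrowed, although we prove what we use. Lemma~\ref{lem:figiel} adapts Figiel's argument for isometric embeddings of normed spaces \cite{Figiel}; compare Walsh's horofunction proof of the Mazur--Ulam theorem \cite[Section~4]{Walsh}. From \cite{QRW} we take the corner notation, the description of lines by square-zero operators, and the use of distant rank-one probes, which serve there to identify a map already normalized. Reducing a linear preserver to rank-one nilpotents is a familiar strategy \cite{BPW,Semrl}, followed for $p=2$ in \cite[Section~5.4]{QRW}. The two families of maximal subspaces in Section~\ref{sec:classification} are a classical device for rank-one preservers \cite{MM}.

\section{Common tools: lines of idempotents and a norm expansion}\label{sec:tools}
Until the end of Section~\ref{sec:classification}, $\varphi:\A\to\A'$ is as in Theorem~\ref{thm:main}. Whatever is proved for $\varphi$ also applies to $\varphi^{-1}$. We write $(x\otimes y)z=\langle z,y\rangle x$. For an idempotent $E\neq0,I$, define the corners and the tangent space by
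\begin{gather*}
V_E=EL^p(I-E),\qquad W_E=(I-E)L^pE,\\
X_E=V_E\oplus W_E=\{M\in L^p:EM+ME=M\}.
\end{gather*}
Both corners consist of square-zero operators, and $W_E=V_{I-E}$. For nonzero $x,y$,
\begin{equation}\label{eq:rankone}
x\otimes y\in V_E\quad\Longleftrightarrow\quad x\in\Ran E\ \text{ and }\ y\perp\Ran E;
\end{equation}
for $W_E$, replace $\Ran E$ by $\ker E$. If $B\in V_E$ and $C\in W_E$, then $BC$ and $CB$ are the two diagonal blocks of $(B+C)^2$ relative to $E$. Hence
\begin{equation}\label{eq:related}
(B+C)^2=0\quad\Longleftrightarrow\quad BC=CB=0.
\end{equation}
Let $\Nil$ be the set of square-zero operators of rank one, and put $\Nil_E=\Nil\cap(V_E\cup W_E)$.

\begin{lemma}[Lines in an admissible set]\label{lem:lines}
Let $E\in\A$.
\begin{enumerate}
\item[(a)] $E+\R M\subset\A$ if and only if $M\in X_E$ and $M^2=0$.
\item[(b)] For each $N\in\Nil$, a path in $\A$ joins $E$ to some $G$ with $N\in V_G$.
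\end{enumerate}
\end{lemma}
\begin{proof}
(a) Necessity follows from (A1) and the coefficients of $t$ and $t^2$ in $(E+tM)^2=E+tM$. Conversely, write $M=B+C$ with $B\in V_E$ and $C\in W_E$, and put $K=B-C$. By \eqref{eq:related}, $K^2=0$ and $E+tM=(I-tK)E(I+tK)$. This lies in $\A$ by (A2).

(b) Write $N=c\,x\otimes y$ with $x,y$ orthonormal, and choose unit vectors $x_0\in\Ran E$ and $y_0\perp\Ran E$. On the span of these four vectors, take a path of unitaries from the identity to some $U$ with $Ux_0=x$ and $Uy_0=y$. Extend them by the identity on the orthogonal complement, and put $G=UEU^*$.
\end{proof}

\begin{lemma}[The norm near a rank-one operator]\label{lem:expansion}
Let $N=x\otimes y$ with unit vectors $x,y$, and let $A\in L^p$. There is $\kappa\geq0$, with $\kappa=0$ when $p>1$, such that
\[
\|N+tA\|_p=1+t\re\langle Ay,x\rangle+\kappa|t|+o(t)\qquad(t\in\R,\ t\to0).
\]
\end{lemma}
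\begin{proof}
Write $\langle Ay,x\rangle=a+ib$ with $a,b$ real, and decompose
\[
A=(a+ib)N+u\otimes y+x\otimes v+A_0,\qquad u\perp x,\quad v\perp y,\quad A_0y=A_0^*x=0.
\]
The operators $K_1=u\otimes x-x\otimes u+ib\,x\otimes x$ and $K_2=y\otimes v-v\otimes y$ are skew-adjoint, and $A=aN+K_1N+NK_2+A_0$. Therefore, in $L^p$,
\[
e^{-tK_1}(N+tA)e^{-tK_2}=(1+ta)N+tA_0+O(t^2).
\]
The exponentials are unitary, and $N^*A_0=NA_0^*=0$. So $\|N+tA\|_p$ differs by $O(t^2)$ from the $\ell^p$-norm of the pair $(1+ta,\ t\|A_0\|_p)$, which has the stated expansion.
\end{proof}

We say that $\varphi$ \emph{preserves rank-one lines} if, for all $E\in\A$ and $N\in\Nil_E$, there is $N'\in\Nil_{\varphi(E)}$ such that
\begin{equation}\label{eq:preserves}
\varphi(E+tN)=\varphi(E)+tN'\qquad(t\in\R).
\end{equation}

\section{\texorpdfstring{The range $1<p\leq\infty$}{The range p > 1}: linearization and rank-one preservation}\label{sec:smooth}
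In this section $1<p\leq\infty$.

\begin{proposition}[Rank-one lines for $p>1$]\label{prop:smooth}
The isometry $\varphi$ preserves rank-one lines.
\end{proposition}

The metric is used to produce linear maps between tangent spaces. The rest of the argument is algebraic.

\subsection{Linearization by Figiel's argument}
\begin{lemma}[Affine relations]\label{lem:figiel}
Let $E_1,\dots,E_m\in\A$ and $c_1,\dots,c_m\in\R$ satisfy $\sum c_j=0$ and $\sum c_jE_j=0$. Then $\sum c_j\varphi(E_j)\in\C I$.
\end{lemma}
\begin{proof}
Let $x,y$ be orthonormal and $N=x\otimes y$. By Lemma~\ref{lem:lines}, $\A'$ contains a line $G+\R N$. Put $\gamma(t)=\varphi^{-1}(G+tN)$, so that $\|\gamma(s)-\gamma(t)\|_p=|s-t|$. Choose real-linear functionals $f_n$ of norm one on $L^p$ with $f_n(\gamma(n)-\gamma(-n))=2n$. The function $t\mapsto f_n(\gamma(t)-\gamma(0))$ is $1$-Lipschitz, so it equals $t$ on $[-n,n]$. A weak$^*$ cluster point $f$ of $(f_n)$ thus satisfies $\|f\|\leq1$ and $f(\gamma(t)-\gamma(0))=t$ for all $t$.

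Given $E\in\A$, put $A=\varphi(E)-G$. As $|t|\to\infty$, Lemma~\ref{lem:expansion} gives
\[
|t-f(E-\gamma(0))|=|f(\gamma(t)-E)|\leq\|tN-A\|_p=|t-\re\langle Ay,x\rangle|+o(1).
\]
Letting $t\to+\infty$ and $t\to-\infty$, we obtain
\[
\re\langle(\varphi(E)-G)y,x\rangle=f(E-\gamma(0))\qquad(E\in\A).
\]
Hence $T=\sum c_j\varphi(E_j)$ satisfies $\re\langle Ty,x\rangle=0$. This holds for all orthonormal pairs, in particular with $ix$ in place of $x$. So $Ty\in\C y$ for every $y$, and $T$ is scalar.
\end{proof}

\begin{lemma}[The tangent map]\label{lem:tangent}
Let $E\in\A$ and $F=\varphi(E)$. There is a real-linear bijection $\Phi:X_E\to X_F$ that preserves square-zero operators in both directions and satisfies
\[
\varphi(E+M)=F+\Phi M\qquad(M\in X_E,\ M^2=0).
\]
\end{lemma}
\begin{proof}
Take three equally spaced points on a line in $\A$, with spacing in $(0,1)$. By Lemma~\ref{lem:figiel}, their images can be written $G_-,G,G_+$, where $G_\pm=G+cI\pm D$ and $c\in\C$. Adding the equations $G_\pm^2=G_\pm$ gives $2cG=(c-c^2)I-D^2$. If $c\neq0$, then $G$ commutes with $D$, hence with $G_+$, and so $(G_+-G)^3=G_+-G$. This contradicts $0<\|G_+-G\|_\infty<1$. Thus $c=0$, and by continuity $\varphi$ is affine on every line in $\A$.

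The same holds for $\varphi^{-1}$. By Lemma~\ref{lem:lines}(a), $M\mapsto\varphi(E+M)-F$ is therefore a bijection from the square-zero elements of $X_E$ onto those of $X_F$. It preserves real-linear relations in both directions, by Lemma~\ref{lem:figiel} and because neither tangent space contains a nonzero scalar. Since the square-zero elements span each tangent space, it extends to the required $\Phi$.
\end{proof}

\subsection{Square-zero preservers between tangent spaces}
Keep $E$, $F$ and $\Phi$ as in Lemma~\ref{lem:tangent}, and write $A\circ B=AB+BA$.

\begin{lemma}[Preservation of the corners]\label{lem:corners}
We have $\{\Phi V_E,\Phi W_E\}=\{V_F,W_F\}$.
\end{lemma}
\begin{proof}
Put $Y_1=\Phi V_E$ and $Y_2=\Phi W_E$, so that $X_F=Y_1\oplus Y_2$. Each $Y_i$ is a real subspace of square-zero operators, so any two of its elements anticommute.

Let $M=B+C\in Y_1$, with $B\in V_F$ and $C\in W_F$. For $T$ of finite rank, put $A=(I-F)T(I-F)$ and $Z=A\circ M=AC+BA$. Then $Z$ is a finite-rank element of $X_F$. We claim that $Z\in Y_1$. Let $K\in X_F$ have finite rank, and write $Z=Z_1+Z_2$ and $K=K_1+K_2$ with $Z_i,K_i\in Y_i$. Anticommutation gives
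\[
Z_2\circ K=Z_2\circ K_1=Z\circ K_1.
\]
Since $K$, $Z$ and $A$ have finite rank, we may take traces:
\[
\tr(Z_2K)=\tr(ZK_1)=\tr\bigl(A(M\circ K_1)\bigr)=0.
\]
For any finite-rank $S$, the choice $K=FS(I-F)+(I-F)SF$ has $\tr(Z_2K)=\tr(Z_2S)$. Hence $Z_2=0$, as claimed.

It follows that $0=Z\circ M=2MAM=2BTC$. As $T$ was arbitrary, $B=0$ or $C=0$. Thus the subspace $Y_1$ lies in $V_F\cup W_F$, and hence in one of the two corners. The same is true of $Y_2$, and $Y_1\oplus Y_2=V_F\oplus W_F$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $N=x\otimes y\in\Nil_E$. By the last two lemmas, it remains to show that $M=\Phi N$ has rank one. Complementing $E$ or $F$ only interchanges the names of its corners, so we may assume that $N\in V_E$, $\Phi V_E=V_F$ and $\Phi W_E=W_F$. For $B,C$ in opposite corners, write $B\sim C$ if $BC=CB=0$. By \eqref{eq:related}, $\Phi$ preserves this relation in both directions. Note that
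\begin{equation}\label{eq:partners}
N\sim u\otimes v\qquad\text{for all }u\in\ker E\cap y^\perp,\quad v\in(\ker E)^\perp\cap x^\perp.
\end{equation}

If the rank and corank of $E$ are at least two, both subspaces in \eqref{eq:partners} are nonzero. If $\rank E=1$, every nonzero $B\in V_E$ has range $\Ran E$, so $CB=0$ forces $C=CE=0$; corank one is symmetric. Thus two nonzero related elements exist exactly when rank and corank are at least two. The same criterion applies to $F$. Consequently, if $E$ has rank or corank one, then so does $F$, and every nonzero element of $V_F$ has rank one.

In the remaining case, let $T$ have finite rank and put $B=\Phi^{-1}(MTM)\in V_E$. For $C=u\otimes v$ as in \eqref{eq:partners}, we have $M\sim\Phi C$, hence $MTM\sim\Phi C$, hence $B\sim C$. So $Bu=0$ and $B^*v=0$ for all such $u,v$. Since $B\in V_E$, it follows that $B$ and $B^*$ vanish, respectively, on
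\[
\Ran E+(\ker E\cap y^\perp)=y^\perp,\qquad
(\Ran E)^\perp+\bigl((\ker E)^\perp\cap x^\perp\bigr)=x^\perp.
\]
Therefore $B\in\C N$, and all the operators $MTM$ lie in the real plane $\Phi(\C N)$. They include $\xi\otimes\eta$ for all $\xi\in\Ran M$ and $\eta\in\Ran M^*$, so $\rank M=1$.
\end{proof}

\section{The trace norm: nonsmooth points of distance functions}\label{sec:trace}
In this section $p=1$.

\begin{proposition}[Rank-one lines for $p=1$]\label{prop:trace}
The isometry $\varphi$ preserves rank-one lines.
\end{proposition}

The term $\kappa|t|$ in Lemma~\ref{lem:expansion} blocks Figiel's argument, so we exploit the lack of smoothness instead. Along a rank-one line, the distance to a fixed point has at most one nonsmooth point. This will force the image of the line to have, locally, constant range or constant kernel.

\subsection{Two standard facts}
The first lemma is the usual description of the subdifferential of the trace norm; compare \cite[Lemma~6.12]{QRW}. The second produces the idempotent with the range of $E$ and the kernel of $F$; compare \cite{Kovarik} and \cite[Lemma~6.5]{QRW}.

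\begin{lemma}[Smooth directions]\label{lem:derivative}
For $D,Y\in L^1$, the function $t\mapsto\|D+tY\|_1$ is differentiable at $0$ if and only if $Y(\ker D)\subset\overline{\Ran D}$.
\end{lemma}
\begin{proof}
By convexity and trace duality, the one-sided derivatives are the maximum and minimum of $\re\tr(T^*Y)$ over the contractions $T$ with $\re\tr(T^*D)=\|D\|_1$. Let $D=\sum\sigma_j\,u_j\otimes v_j$, $\sigma_j>0$, be a singular-value expansion. The condition on $T$ says that $Tv_j=u_j$ for all $j$, and then also $T^*u_j=v_j$. So these $T$ are the operators $\sum u_j\otimes v_j+Z$, where $Z$ is any contraction from $\ker D$ to $(\Ran D)^\perp$, extended by zero. The value $\re\tr(T^*Y)$ is independent of $Z$ exactly when $\langle Yv,u\rangle=0$ for all $v\in\ker D$ and $u\perp\Ran D$.
\end{proof}

\begin{lemma}[Meeting of two corners]\label{lem:meeting}
If $E,F\in\A'$ and $\|E-F\|_1<1$, there is $G\in\A'$ with $G-E\in V_E$ and $G-F\in W_F$.
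\end{lemma}
\begin{proof}
The operator $T=E+F-I$ is invertible because $T^2=I-(E-F)^2$. Since $TE=FE=FT$, we may put $G=ET^{-1}=T^{-1}F$. Then
\[
EG=GF=G,\qquad GE=E,\qquad FG=F,\qquad G-E=T^{-1}F(F-E)\in L^1.
\]
These identities give both corner conditions, and $G\in\A'$ by Lemma~\ref{lem:lines}(a).
\end{proof}

\subsection{The image of a rank-one line}
\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Let $N\in\Nil_E$ with $\|N\|_1=1$, and put $\gamma(t)=\varphi(E+tN)$. The Lipschitz curve $\gamma-\gamma(0)$ has separable range. It therefore lies in the trace class of a separable subspace of $H$, which is a separable dual space. By Gelfand's theorem, $\gamma'$ exists on a set $\Omega$ of full measure. Differentiating $\gamma^2=\gamma$ gives $\gamma'(t)\in X_{\gamma(t)}$ for $t\in\Omega$.

\smallskip
\emph{Step 1: for each $G\in\A'$, the function $h_G(t)=\|\gamma(t)-G\|_1$ is differentiable except at one point at most.}
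We have $h_G(t)=\|A+tN\|_1$ with $A=E-\varphi^{-1}(G)$. If differentiability fails at $s$, Lemma~\ref{lem:derivative} gives $v\in\ker(A+sN)$ with $Nv\neq0$. For $t\neq s$, the vector $(A+tN)v=(t-s)Nv$ spans $\Ran N$. Thus $\Ran N\subset\Ran(A+tN)$, and the same lemma shows that $h_G$ is differentiable at $t$.

\smallskip
\emph{Step 2: on an open interval $J$ of length one, $\gamma$ has constant range or constant kernel.}
Let $s,t\in J\cap\Omega$ be distinct. Lemma~\ref{lem:meeting} provides $G\in\A'$ with $G-\gamma(s)\in V_{\gamma(s)}$ and $G-\gamma(t)\in W_{\gamma(t)}$. For $D=\gamma(s)-G$ we have
\[
h_G(s+r)=\|D+r\gamma'(s)\|_1+o(r),\qquad \overline{\Ran D}\subset\Ran\gamma(s)\subset\ker D.
\]
If $h_G$ is differentiable at $s$, then Lemma~\ref{lem:derivative} shows that $\gamma'(s)$ leaves $\Ran\gamma(s)$ invariant, so $\gamma'(s)\in V_{\gamma(s)}$. In the same way, if $h_G$ is differentiable at $t$, then $\gamma'(t)$ leaves $\ker\gamma(t)$ invariant, so $\gamma'(t)\in W_{\gamma(t)}$. By Step~1,
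\[
\gamma'(s)\in V_{\gamma(s)}\quad\text{or}\quad\gamma'(t)\in W_{\gamma(t)}
\qquad(s,t\in J\cap\Omega,\ s\neq t).
\]
If the first alternative fails for a single $s$, the second holds for every other $t$. Hence one of them holds almost everywhere on $J$. While working on $J$ we may assume it is the first, replacing $\varphi$ by $I-\varphi$ if necessary.

Fix $s\in J$ and put $g(t)=(I-\gamma(t))\gamma(s)$. Almost everywhere on $J$ we have $\gamma'\gamma=0$, and therefore $g'=-\gamma'g$. Since $g(s)=0$ and $\|\gamma'\|_\infty\leq1$, Gronwall's inequality gives $g=0$. Thus $\gamma(t)\gamma(s)=\gamma(s)$ for all $s,t\in J$, and the range is constant.

\smallskip
\emph{Step 3: $\gamma$ is affine with rank-one slope.}
Let $s<t$ in $J$ and put $M=\gamma(t)-\gamma(s)$. By Step~2, $M\in V_{\gamma(s)}$. Let $0<\varepsilon<t-s$. Since $N$ has rank one, it is an extreme point of the unit ball of $L^1$. Hence only one point of $\A$ is at distance $\varepsilon$ from $E+sN$ and $t-s-\varepsilon$ from $E+tN$. It follows that $\gamma(s+\varepsilon)$ is the only point of $\A'$ at these distances from $\gamma(s)$ and $\gamma(t)$. As $\gamma(s)+V_{\gamma(s)}\subset\A'$, we get
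\[
\gamma(s+\varepsilon)=\gamma(s)+\varepsilon M/(t-s).
\]
Let $\sigma\,u\otimes v$, $\sigma>0$, be a term in a singular-value expansion of $M$. By \eqref{eq:rankone}, $u\otimes v\in V_{\gamma(s)}$. For $\varepsilon<\sigma$, the point $\gamma(s)+\varepsilon\,u\otimes v$ of $\A'$ has the same two distances, so $M/(t-s)=u\otimes v\in\Nil_{\gamma(s)}$.

This conclusion is unaffected by complementation, and $J$ was arbitrary. So $\gamma$ is affine on $\R$, and the choice $s=0$ shows that its slope lies in $\Nil_{\varphi(E)}$.
\end{proof}

\section{From rank-one lines to the classification}\label{sec:classification}
Now $1\leq p\leq\infty$ is arbitrary. Equip the real span of $\Nil$ with the real inner product $(A,B)=\re\tr(A^*B)$.

\begin{lemma}[The map on directions]\label{lem:directions}
There is an orthogonal transformation $\Lambda$ of the real span of $\Nil$ such that $\Lambda\Nil=\Nil$ and, for every $E\in\A$,
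\[
\Lambda\Nil_E=\Nil_{\varphi(E)},\qquad \varphi(E+tN)=\varphi(E)+t\Lambda N\quad(N\in\Nil_E,\ t\in\R).
\]
\end{lemma}
\begin{proof}
Let $E,F\in\A$, $N\in\Nil_E$ and $M\in\Nil_F$. Propositions~\ref{prop:smooth} and~\ref{prop:trace} provide $N'$ and $M'$ as in \eqref{eq:preserves}. Compare the distance from $E+rN$ to $F-rtM$ with the distance between their images, divide by $r$, and let $r\to\infty$. This gives
\begin{equation}\label{eq:asymptotic}
\|N'+tM'\|_p=\|N+tM\|_p\qquad(t\in\R).
\end{equation}
The case $M=N$, $t=-1$ shows that $N'$ does not depend on the base point. By Lemma~\ref{lem:lines}(b), $N\mapsto N'$ is defined on all of $\Nil$. The corresponding map for $\varphi^{-1}$ is its inverse, so it permutes $\Nil$ and carries $\Nil_E$ onto $\Nil_{\varphi(E)}$. By Lemma~\ref{lem:expansion},
\[
\|N+tM\|_p-\|N-tM\|_p=2t\,(N,M)/\|N\|_p+o(t).
\]
Hence \eqref{eq:asymptotic} yields $(N',M')=(N,M)$. A permutation of a spanning set that preserves inner products extends to an orthogonal transformation.
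\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For unit vectors $x,y$, put
\[
\mathcal R_x=\{x\otimes v:v\perp x\},\qquad \mathcal K_y=\{u\otimes y:u\perp y\}.
\]
These spaces depend only on $\C x$ and $\C y$, and they are exactly the maximal real subspaces of $\Nil\cup\{0\}$. Indeed, two rank-one operators whose sum has rank at most one share their range or their kernel. Suppose two nonzero elements of a subspace of $\Nil\cup\{0\}$ have different ranges. They then share their kernel, and every other nonzero element, differing in range from one of them, has that kernel too. So the subspace lies in some $\mathcal R_x$ or $\mathcal K_y$. None of these properly contains another, because $\dim H\geq3$.

Distinct members of one family meet only in $0$, while $\mathcal R_x\cap\mathcal K_y\neq0$ exactly when $x\perp y$. Any two vectors have a common orthogonal unit vector. Thus two distinct maximal subspaces belong to the same family if and only if a third one meets both nontrivially. Consequently $\Lambda$ preserves the two families or interchanges them. Replacing $\varphi$ by $\varphi(\cdot)^*$ if necessary, we may assume that it preserves them.

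For unit vectors $x,z$, the formula $\tr((x\otimes v)^*(z\otimes w))=\langle z,x\rangle\langle v,w\rangle$ gives
\[
|\langle x,z\rangle|=\max\{(N,M):N\in\mathcal R_x,\ M\in\mathcal R_z,\ \|N\|_2=\|M\|_2=1\};
\]
the maximum is attained with $v,w$ proportional and orthogonal to both $x$ and $z$. So the permutation of the spaces $\mathcal R_x$ induced by $\Lambda$ satisfies the hypothesis of Wigner's theorem, and $\Lambda\mathcal R_x=\mathcal R_{Ux}$ for a unitary or antiunitary $U$. After replacing $\varphi$ by $U^*\varphi(\cdot)U$, we have $\Ran\Lambda N=\Ran N$ for all $N\in\Nil$.

By \eqref{eq:rankone}, the union of the ranges of the members of $\Nil_E$ is $\Ran E\cup\ker E$. Since $\Lambda\Nil_E=\Nil_{\varphi(E)}$,
\[
\Ran\varphi(E)\cup\ker\varphi(E)=\Ran E\cup\ker E.
\]
A subspace contained in the union of two subspaces lies in one of them, so $\varphi(E)=E$ or $\varphi(E)=I-E$. Put $\delta(E)=1$ or $-1$ accordingly. The two cases define disjoint closed subsets of $\A$, so $\delta$ is constant along paths.

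Finally, fix $N\in\Nil$. Given $E\in\A$, choose $G$ as in Lemma~\ref{lem:lines}(b). Then $\delta$ equals $\delta(E)$ on the line $G+\R N$, and hence $\Lambda N=\delta(E)N$. Thus $\delta(E)$ does not depend on $E$, and the normalized map is the identity or complementation. The original map is therefore standard.
\end{proof}

\section{The individual domains and a comparison of the proofs}\label{sec:comparison}
In this section $H$ is infinite dimensional, but need not be separable.

\begin{corollary}[The classifications of Qian, Ren and Wu]\label{cor:domains}\leavevmode
\begin{enumerate}
\item[(a)] For $1\leq k<\infty$ and $1\leq p\leq\infty$, the surjective $L^p$-isometries of $\Id_k(H)$ are exactly the maps $E\mapsto UEU^*$ and $E\mapsto UE^*U^*$, with $U$ unitary or antiunitary.
\item[(b)] The surjective operator-norm isometries of $\Id_{\infty,\infty}(H)$ are exactly the maps \eqref{eq:standard}.
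\item[(c)] For $1\leq p<\infty$ and $E_0,F_0\in\Id_{\infty,\infty}(H)$, the surjective $L^p$-isometries $\mathcal C_p(E_0)\to\mathcal C_p(F_0)$ are exactly the maps \eqref{eq:standard} that take $E_0$ into $\mathcal C_p(F_0)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main}. In (a), the last two forms in \eqref{eq:standard} would produce infinite rank. Conversely, the listed maps are isometries onto the stated targets, since they preserve or interchange rank and corank as required and carry perturbation classes onto perturbation classes.
\end{proof}

\begin{corollary}[The extended metric]\label{cor:extended}
Let $1\leq p<\infty$, and set $d_p(E,F)=\infty$ when $E-F\notin L^p$. A bijection $\varphi$ of $\Id(H)$ preserves $d_p$ if and only if it agrees with some standard transformation on each class $\mathcal C_p(E_0)$, $E_0\in\Id(H)$.
\end{corollary}
\begin{proof}
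Standard transformations carry classes onto classes, and distinct classes are at infinite distance. This proves sufficiency.

Conversely, an isometry permutes the classes. It also permutes $\{0,I\}$: these points are isolated because nonzero idempotents have norm at least one, and no other point is isolated, by Lemma~\ref{lem:lines}(a). Each class, with $0$ and $I$ removed, is admissible, so $\varphi$ is standard on it. The class of $0$ consists of the finite-rank idempotents, and that of $I$ of the finite-corank ones. Hence the standard transformation on $\mathcal C_p(0)\setminus\{0\}$ involves complementation exactly when $\varphi(0)=I$, and so it agrees with $\varphi$ at $0$ as well. The point $I$ is treated in the same way.
\end{proof}

The table lists the main tools of the original proofs and the step that replaces them here. In each row our proof then ends with Section~\ref{sec:classification}.

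\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{.27\textwidth}X>{\raggedright\arraybackslash}p{.17\textwidth}@{}}
\toprule
Result in \cite{QRW} & Tools used there & Step used here\\
\midrule
Theorems 4.7 and 4.8 ($p=\infty$) & Ultrapowers, $M$-projections, Grassmann theorems, eigenvalue perturbation & Section~\ref{sec:smooth}\\
Theorem 5.1, $1<p<\infty$, $p\neq2$ & Ultrapowers, equality in the Clarkson--McCarthy inequalities, a Grassmann theorem & Section~\ref{sec:smooth}\\
Theorem 5.1, $p=2$ & Tangent cones, a preserver theorem for rank-one nilpotents & Section~\ref{sec:smooth}\\
Theorem 5.1, $p=1$ & Ultrapowers, a Grassmann theorem, sets of nearest projections & Section~\ref{sec:trace}\\
Theorems 6.1 and 6.18 (perturbation classes) & Fredholm-index geometry, Wigner's theorem, local rigidity of planes & Section~\ref{sec:smooth} or~\ref{sec:trace}\\
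\bottomrule
\end{tabularx}
\end{center}

Parts (b) and (c) of Corollary~\ref{cor:domains}, and Corollary~\ref{cor:extended}, are proved in \cite{QRW} for separable $H$. Besides removing this assumption, Theorem~\ref{thm:main} covers idempotent matrices of size at least three and arbitrary unions of the sets $\Id_k(H)$.

\end{document}
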